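\documentclass[oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\title[Multiplicity-free restrictions to the principal $A_1$]
{Multiplicity-free restrictions to the principal $A_1$-subgroup: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

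\begin{document}

\begin{abstract}
Let $A$ be a principal $A_1$-subgroup of a simple algebraic group $G$ of rank at
least two in characteristic $p>0$. Rizzoli and Testerman determined, by a long case
analysis, the irreducible $G$-modules on which $A$ has pairwise non-isomorphic
composition factors. We deduce their theorem from a stronger statement with a short
proof: if $A$ acts completely reducibly on a $p$-restricted irreducible $G$-module,
then all its weights on that module are less than $p$, with exactly two exceptions.
One argument in the Lie algebra covers every pair $(G,p)$ other than $(A_2,3)$,
$(B_2,5)$ and $(G_2,7)$, and these three are settled by hand.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the restriction of irreducible modules for a simple algebraic
group $G$ to a \emph{principal $A_1$-subgroup}, that is, a closed subgroup of type
$A_1$ containing a regular unipotent element. In characteristic zero, Liebeck, Seitz
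and Testerman \cite{LST} listed the modules whose restriction has no repeated
composition factor. Rizzoli and Testerman \cite{RT} solved the same problem in positive
characteristic. Their proof estimates weight multiplicities and dimensions, one root
system and one family of highest weights at a time. It draws on Premet's theorem on
weights, Jantzen's sum formula, results of Hague and McNinch on good filtrations,
L\"ubeck's tables, and calculations in \cite{LST}. Our aim is to give a short proof
which needs none of these.

The statements require some notation, which we take from \cite{RT}. Let $G$ be a
simply connected simple algebraic group of rank $\ell\geq2$ over an algebraically
closed field $k$ of characteristic $p$. Choose a maximal torus $T$, with root system
$\Phi$, positive roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_\ell$ and
fundamental weights $\omega_1,\dots,\omega_\ell$, numbered as in \cite{Bou}. We assume
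that $p$ is at least the Coxeter number $h$; in particular $p$ is odd. Principal
$A_1$-subgroups then exist and form one conjugacy class \cite{Tes,Sei}. Let $A$ be one
of them, chosen as the image of a homomorphism $\phi\colon\SL_2\to G$ which maps the
diagonal torus onto a subtorus $T_A$ of $T$ by the cocharacter
$\sum_{\beta\in\Phi^+}\beta^\vee$. Through $\phi$, we regard $A$-modules as
$\SL_2$-modules and $T_A$-weights as integers. Each simple root has $T_A$-weight $2$.

For a dominant weight $\lambda$, let $V=L(\lambda)$ be the irreducible $G$-module of
highest weight $\lambda$. Its highest $T_A$-weight is
\[
r=\lambda\downarrow T_A=\sum_{\beta\in\Phi^+}\langle\lambda,\beta^\vee\rangle .
\]
A module is \emph{MF} if its composition factors are pairwise non-isomorphic. Finally,
let $G_K$ and $A_K$ be the analogues of $G$ and $A$ over an algebraically closed field
$K$ of characteristic zero, and let $\Delta_K(\lambda)$ be the irreducible
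$G_K$-module of highest weight $\lambda$. We shall reprove the following two results.

\begin{mainthm}[Rizzoli--Testerman]\label{main}
For $p$-restricted $\lambda$, the module $L(\lambda)\downarrow A$ is MF exactly in the
following cases:
\begin{enumerate}
\item $p>r$ and $\Delta_K(\lambda)\downarrow A_K$ is MF;
\item $G=A_2$, $p=3$ and $\lambda=\omega_1+\omega_2$;
\item $G=B_2$, $p=5$ and $\lambda=2\omega_1$.
\end{enumerate}
\end{mainthm}

We call the weights in (ii) and (iii) \emph{exceptional}.

\begin{maincor}[Rizzoli--Testerman]\label{cor}
Write $\lambda=\sum_{i\geq0}p^i\lambda_i$ with every $\lambda_i$ $p$-restricted. Then
$L(\lambda)\downarrow A$ is MF if and only if every $L(\lambda_i)\downarrow A$ is MF
and, whenever $\lambda_i$ is exceptional, we have $\lambda_{i+1}=0$ if $G=A_2$, and
$\lambda_{i+1}\in\{0,\omega_2\}$ if $G=B_2$.
\end{maincor}

The weights for which $\Delta_K(\lambda)\downarrow A_K$ is MF are listed in
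\cite{LST}; the list plays no part here. Since $V\downarrow A$ is self-dual, it is
completely reducible whenever it is MF. The substance of Theorem~\ref{main} is
therefore contained in the next result, of which we know no earlier statement.

\begin{mainthm}\label{cr}
For $p$-restricted $\lambda$, the module $L(\lambda)\downarrow A$ is completely
reducible if and only if $p>r$ or $\lambda$ is exceptional.
\end{mainthm}

The proof runs as follows. If $V\downarrow A$ is completely reducible, then under the
Lie algebra of $A$ it splits into strings of weight vectors, each centred at a
multiple of $p$. When $r\geq p$, the strings with non-positive centre span a proper
non-zero subspace. This subspace is stable under the Lie algebra of $A$, and also
under each $t\in\operatorname{Lie}(T)$ with $(\ad e)^{(p+1)/2}t=0$, where $e$ is a
principal nilpotent element. A one-line computation with the invariant form shows that
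these elements generate $\operatorname{Lie}(G)$, provided that $p$ does not divide the
squared length of a difference of two simple roots. This contradicts the
irreducibility of $V$. The proviso fails only for $(A_2,3)$, $(B_2,5)$ and $(G_2,7)$.

Several ingredients are not new. The case $p>r$ is treated as in \cite[\S2]{RT}, where
the irreducibility of the Weyl module is taken from Korhonen \cite[Cor.~2.7.6]{Kor}
and rests on an inequality of Serre \cite[Prop.~5]{Ser}; we include the argument.
Passing from MF to complete reducibility by self-duality is standard. It is applied to
tilting modules in \cite{RT}, and the two properties are studied together for tensor
products in \cite{GM}. Separating the Frobenius twists in the action of a subgroup is
in the spirit of Liebeck and Seitz \cite{LS}. Lemma~\ref{generation} is a classical way
of generating a simple Lie algebra (compare \cite{Kur}). Lemma~\ref{shift} is a graded
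variant of the fact that a map commuting with a nilpotent operator respects its
monodromy filtration \cite[\S1.6]{Del}.

\section{Preliminary lemmas}\label{prelim}

From here to the end of Section~\ref{small}, the weight $\lambda=\sum a_i\omega_i$ is
$p$-restricted. We write $(s)$ for the irreducible $\SL_2$-module of highest weight
$s$, and $M^{(p^i)}$ for the $i$th Frobenius twist of a module $M$. Let $\rho$ be the
sum of the fundamental weights. We use the following standard facts, for $G$ and for
$\SL_2$.

\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item\label{steinberg} (Steinberg) If $\mu$ is $p$-restricted and $\nu$ is dominant,
then $L(\mu+p\nu)\cong L(\mu)\otimes L(\nu)^{(p)}$ \cite[II.3.17]{Jan}.
\item\label{curtis} (Curtis) If $\mu$ is $p$-restricted, then $L(\mu)$ is irreducible
for the Lie algebra \cite[II.3.15]{Jan}.
\item\label{alcove} If $\mu$ is dominant and $\langle\mu+\rho,\beta^\vee\rangle\leq p$
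for all $\beta\in\Phi^+$, then $L(\mu)$ is a Weyl module, so has the same character as
$\Delta_K(\mu)$. Every extension between two such modules splits
\cite[II.5.6, II.5.11, II.4.13]{Jan}.
\end{enumerate}

\begin{lemma}\label{low}
Assume that $p>r$. Then $V\downarrow A$ is completely reducible, and it is MF if and
only if $\Delta_K(\lambda)\downarrow A_K$ is MF.
\end{lemma}

\begin{proof}
We may assume that some $a_i$ is non-zero. Starting from $\alpha_i^\vee$ and adding one
simple coroot at a time, we reach the highest coroot $\gamma^\vee$, of height $h-1$,
through a chain of $h-1$ positive coroots. Each of them has positive pairing with
$\lambda$. Hence
\[
p\geq r+1\geq (h-2)+\langle\lambda,\gamma^\vee\rangle+1
=\langle\lambda+\rho,\gamma^\vee\rangle ,
\]
and by \ref{alcove} the modules $V$ and $\Delta_K(\lambda)$ have the same character.
Every composition factor $(s)$ of $V\downarrow A$ has $s\leq r<p$. By \ref{alcove} for
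$\SL_2$, the restriction is completely reducible, with the same multiplicities as in
characteristic zero.
\end{proof}

\begin{lemma}\label{selfdual}
If $V\downarrow A$ is MF, then it is completely reducible.
\end{lemma}

\begin{proof}
Let $\sigma$ be an automorphism of $G$ which inverts $T$. The twist of $V$ by $\sigma$
is isomorphic to $V^*$, as both are irreducible with the same character. Now $\sigma(A)$
is principal, hence conjugate to $A$, and every automorphism of the algebraic group $A$
is inner. So $V\downarrow A$ is self-dual. Thus for each irreducible $A$-submodule $M$
of $V$ there is an $A$-surjection $V\to M^*\cong M$. Its kernel does not contain $M$,
because $M$ occurs only once as a composition factor. So every irreducible submodule is
a direct summand, and the lemma follows.
\end{proof}

We next describe the Lie algebras. Put $\fg=\operatorname{Lie}(G)$ and
$\ft=\operatorname{Lie}(T)$. As $G$ is simply connected, $\fg$ is the reduction modulo
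$p$ of the integral form spanned by a Chevalley basis $\{X_\alpha,H_{\alpha_i}\}$. When
$\alpha+\beta$ is a root, $[X_\alpha,X_\beta]\neq0$ in $\fg$, since the structure
constant is $\pm1$, $\pm2$ or $\pm3$, and the last occurs only for $G_2$, where
$p\geq7$. In particular the $X_{\pm\alpha_i}$ generate $\fg$. Let $\fg(j)$ be the space
of $T_A$-weight $2j$. Then $\fg(0)=\ft$, and for $j\neq0$ the space $\fg(j)$ is spanned
by the root vectors of height $j$.

Let $e\in\fg(1)$, $f\in\fg(-1)$ and $z=[e,f]$ be the images under $d\phi$ of the usual
basis of $\mathfrak{sl}_2$, and put $E=\ad e$. On any $G$-module, $e^p$ acts as zero
and $z$ acts on vectors of $T_A$-weight $m$ as the scalar $m$. In particular
\begin{equation}\label{nilp}
E^p=0 .
\end{equation}
Write $e=\sum e_i$ and $f=\sum f_i$, with $e_i\in kX_{\alpha_i}$ and
$f_i\in kX_{-\alpha_i}$. All the $e_i$ and $f_i$ are non-zero. Indeed,
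$T_A$-equivariance shows that
$\phi\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ is a product of
positive root elements whose $\alpha_i$-coordinate is a linear function of $c$. For
$c\neq0$ this element is regular, so that coordinate is non-zero \cite[\S3]{Ste}.
Differentiating gives $e_i\neq0$, and the same argument applies to $f_i$.

\begin{lemma}\label{generation}
Let $\fm$ be a Lie subalgebra of $\fg$ containing $e$ and $f$. Assume that for all
$i\neq j$ there is $t_{ij}\in\fm\cap\ft$ with $\alpha_i(t_{ij})\neq\alpha_j(t_{ij})$.
Then $\fm=\fg$.
\end{lemma}

\begin{proof}
The operator $\prod_{j\neq i}\bigl(\ad t_{ij}-\alpha_j(t_{ij})\bigr)$ preserves $\fm$
and sends $e$ to a non-zero multiple of $e_i$. So $e_i\in\fm$, and similarly
$f_i\in\fm$.
\end{proof}

\begin{dfn}
Let $0\leq c<p$ and $m\in p\mathbb Z$. A \emph{string} of \emph{radius} $c$ and
\emph{centre} $m$ is a subspace $S$ of $V$ which is stable under $e$, $f$ and $T_A$, is
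isomorphic to $(c)$ as an $\mathfrak{sl}_2$-module, and has $T_A$-weights
$m-c,\,m-c+2,\,\dots,\,m+c$.
\end{dfn}

Such a string has a basis $w,ew,\dots,e^cw$, where $w$ has weight $m-c$. The kernel of
$e$ on it is the line of highest weight, and the kernel of $f$ is the line of lowest
weight.

\begin{lemma}\label{strings}
Assume that $V\downarrow A$ is completely reducible. Then $V$ is a direct sum of
strings, and any such decomposition has the following properties.
\begin{enumerate}
\item If $r\geq p$, then both positive and negative centres occur.
\item Let $0\leq c<p$. A $T_A$-weight vector which is killed by $e$ and has weight
congruent to $c$ modulo $p$ lies in the sum of the strings of radius $c$, and so is
killed by $f^{c+1}$. The same holds for one which is killed by $f$ and has weight
congruent to $-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{steinberg}, each irreducible summand has the form $(c)\otimes(s)^{(p)}$ with
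$0\leq c<p$. On the second factor $\mathfrak{sl}_2$ acts trivially and all weights are
multiples of $p$. So this summand is the direct sum of the strings $(c)\otimes u$, where
$u$ runs through a basis of weight vectors of $(s)^{(p)}$. If $r\geq p$, then a string
having $r$ as a weight has positive centre, and one having $-r$ as a weight has negative
centre. This gives (i). Part (ii) holds because the highest and lowest weights of a
string of radius $c$ are congruent to $c$ and $-c$.
\end{proof}

Given a decomposition of $V$ into strings, the \emph{component} $x_{S'S}\colon S\to S'$
of $x\in\fg$ is the action of $x$ on $S$ followed by projection to $S'$. For a linear
map $\psi\colon S\to S'$, write $E\psi=e\psi-\psi e$. The projections commute with $e$
and $T_A$, so
\begin{equation}\label{component}
(Ex)_{S'S}=E(x_{S'S}),
\end{equation}
and $x_{S'S}$ raises $T_A$-weights by $2j$ if $x\in\fg(j)$.

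\section{The case where $(G,p)$ is not $(A_2,3)$, $(B_2,5)$ or $(G_2,7)$}\label{general}

Throughout this section $(G,p)$ is none of these three pairs. We shall derive the
following proposition from two lemmas.

\begin{proposition}\label{generalprop}
If $r\geq p$, then $V\downarrow A$ is not completely reducible.
\end{proposition}

Put
\[
n=\frac{p+1}{2},\qquad \fs=\{t\in\ft : E^nt=0\}.
\]

\begin{lemma}\label{shift}
Let $S$ and $S'$ be strings with centres $m$ and $m'$, and let $\psi\colon S\to S'$ be
a non-zero linear map preserving $T_A$-weights. If $E^n\psi=0$, then $m'\leq m$.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be the radii. Take $j$ maximal such that $\theta=E^j\psi\neq0$, so that
$2j\leq p-1$. The map $\theta$ commutes with $e$ and raises weights by $2j$. It does not
kill the lowest vector of $S$, which generates $S$ under $e$. Its image is non-zero and
$e$-stable, so contains the highest vector of $S'$. These two facts give
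\[
m-c+2j\geq m'-c',\qquad m+c+2j\geq m'+c'.
\]
Adding, we obtain $m'\leq m+2j<m+p$. As $m$ and $m'$ are multiples of $p$, it follows
that $m'\leq m$.
\end{proof}

\begin{lemma}\label{separate}
If $i\neq j$, then $\beta=\alpha_i-\alpha_j$ does not vanish on $\fs$.
\end{lemma}

\begin{proof}
Scale the inner product on $\Phi$ so that long roots have squared length $2$. The
corresponding invariant symmetric form $\kappa$ on the complex Lie algebra is integral on
the Chevalley basis, with
$\kappa(X_\alpha,X_{-\alpha})=2/(\alpha,\alpha)\in\{1,2,3\}$. Reduce it modulo $p$. The
value $3$ occurs only for $G_2$, so these numbers are invertible in $k$. Hence $\kappa$
pairs $\fg(n)$ perfectly with $\fg(-n)$. (These spaces may be zero, and $\kappa$ may be
degenerate on $\ft$; neither matters.) The element
\[
t_\beta=\tfrac12(\alpha_i,\alpha_i)H_{\alpha_i}-\tfrac12(\alpha_j,\alpha_j)H_{\alpha_j}
\in\ft
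\]
satisfies $\kappa(t_\beta,t)=\beta(t)$ for all $t\in\ft$, and $\beta(t_\beta)$ is the
image of $(\beta,\beta)$ in $k$.

Suppose that $\beta$ vanishes on $\fs$, the kernel of $E^n\colon\ft\to\fg(n)$. Then
there is $y\in\fg(-n)$ such that $\beta(t)=\kappa(E^nt,y)$ for all $t\in\ft$. We apply
this to $t_\beta$ and then to $E^ny\in\ft$. By the invariance of $\kappa$ and
\eqref{nilp},
\[
\beta(t_\beta)=\kappa(E^nt_\beta,y)=\pm\kappa(t_\beta,E^ny)=\pm\beta(E^ny)
=\pm\kappa(E^{p+1}y,y)=0 .
\]
So $(\beta,\beta)$ is zero in $k$.

Let the squared lengths of $\alpha_i$ and $\alpha_j$ be $s$ and $ds$, in some order,
with $d\in\{1,2,3\}$. Note that $s$ is invertible in $k$. If the two roots are
orthogonal, then $(\beta,\beta)=(1+d)s$; this is non-zero in $k$, since $\ell\geq3$ and
so $p\geq5$. Otherwise they are joined by a $d$-fold bond and
$(\beta,\beta)=(1+2d)s$. Then $p=1+2d$, and the condition $p\geq h$ leaves only
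$(A_2,3)$, $(B_2,5)$ and $(G_2,7)$. These have been excluded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generalprop}]
Suppose that $V\downarrow A$ is completely reducible. Decompose $V$ into strings, and let
$W$ be the sum of those with non-positive centre. By Lemma~\ref{strings}(i) we have
$0\neq W\neq V$. The stabiliser $\fm$ of $W$ in $\fg$ is a Lie subalgebra containing $e$
and $f$. For $t\in\fs$, each component $t_{S'S}$ preserves weights and is killed by
$E^n$, by \eqref{component}. By Lemma~\ref{shift}, it is zero if the centre of $S'$ is
greater than that of $S$. Hence $\fs\subseteq\fm$. Lemmas~\ref{separate} and
\ref{generation} now give $\fm=\fg$, contrary to \ref{curtis}.
\end{proof}

\section{The case where $(G,p)$ is $(A_2,3)$, $(B_2,5)$ or $(G_2,7)$}\label{small}

For the three remaining pairs we prove the following.

\begin{proposition}\label{smallprop}
If $r\geq p$ and $V\downarrow A$ is completely reducible, then $\lambda$ is exceptional.
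Conversely, if $\lambda$ is exceptional, then $V\downarrow A$ is MF, with composition
factors $(2p-2)$ and $(p-1)$.
\end{proposition}

Here $r=2a_1+2a_2$, $4a_1+3a_2$ and $6a_1+10a_2$ for $A_2$, $B_2$ and $G_2$ respectively.
Let $v\in V$ be a highest weight vector. Since $a_i<p$, we have $f_i^jv\neq0$ exactly
when $j\leq a_i$. The space of $T_A$-weight $r$ is $kv$, and that of weight $r-2$ is
spanned by $f_1v$ and $f_2v$.

\begin{lemma}\label{top}
\leavevmode
\begin{enumerate}
\item If $a_1a_2\neq0$, then $e$ kills a non-zero vector of $T_A$-weight $r-2$.
\item If $\lambda=a\omega_i$ with $a\geq2$, then $e$ kills a non-zero vector of
$T_A$-weight $r-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $e$ maps the independent vectors $f_1v$ and $f_2v$ into $kv$. In (ii), let
$j\neq i$. Then $f_jf_iv\neq0$, because $e_jf_jf_iv$ is a non-zero multiple of
$\langle\alpha_i,\alpha_j^\vee\rangle f_iv\neq0$. So $f_i^2v$ and $f_jf_iv$ are
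independent, and $e$ maps them into $kf_iv$.
\end{proof}

\subsection{The case where $G$ is $A_2$}

\begin{lemma}\label{A2}
Let $(G,p)=(A_2,3)$. If $r\geq p$ and $V\downarrow A$ is completely reducible, then
$\lambda=\omega_1+\omega_2$.
\end{lemma}

\begin{proof}
Otherwise, by symmetry, we may assume that $a_1=2$. Then $f^2v\neq0$, since its component
of $T$-weight $\lambda-2\alpha_1$ is $f_1^2v$. By Lemma~\ref{strings}(ii) we get
$r\equiv2\pmod3$, whence $a_2=2$ and $r=8$. By Lemma~\ref{top}(i), $e$ kills some
$w=c_1f_1v+c_2f_2v\neq0$. This vector has weight $6$, so $fw=0$ by
Lemma~\ref{strings}(ii). But the component of $fw$ of $T$-weight $\lambda-2\alpha_i$ is
$c_if_i^2v$, so $c_1=c_2=0$, a contradiction.
\end{proof}

\subsection{The case where $G$ is $B_2$ or $G_2$}
In this subsection $(G,p)$ is $(B_2,5)$ or $(G_2,7)$. The highest root $\delta$ has height
$h-1=p-2$, and we put $x=X_\delta$ and $y=X_{-\delta}$.

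\begin{lemma}\label{radii}
Assume that $\lambda\neq0$ and that $V\downarrow A$ is completely reducible. Then in a
decomposition of $V$ into strings, every radius is $p-2$ or $p-1$.
\end{lemma}

\begin{proof}
We first show that $t=E^{p-2}y\in\ft$ is a non-zero multiple of $z$. For
$2\leq j\leq p-2$ there is just one root of height $-j$, and its sum with some simple
root is a root; so $E$ is injective on $\fg(-j)$. It is also injective on $\fg(-1)$, as
$H_{\alpha_1}$ and $H_{\alpha_2}$ are independent. Thus $t\neq0$. By \eqref{nilp},
\[
0=E^2t=\bigl(\alpha_1(t)-\alpha_2(t)\bigr)[e_1,e_2],
\]
so $\alpha_1(t)=\alpha_2(t)$. Also $\alpha_1(z)=\alpha_2(z)=2$. The Cartan matrix is
invertible modulo $p$, and therefore $t\in kz$.

Let $S$ be a string of radius $c<p-2$. Then $y_{SS}=0$, because $y$ lowers weights by
$2(p-2)>2c$. By \eqref{component}, $z$ acts as zero on $S$. Since $z$ acts on the highest
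vector of $S$ as $c$, we get $c=0$. So every radius lies in $\{0,p-2,p-1\}$.

Suppose that $w$ spans a string of radius $0$. As $[e,x]=0$, the vector $xw$ is killed by
$e$, and its weight is congruent to $2(p-2)\equiv p-4$. No string has radius $p-4$, so
$xw=0$ by Lemma~\ref{strings}(ii). In the same way $yw=0$. The annihilator of $w$ in
$\fg$ thus contains $e$, $f$ and $[x,y]$, and the two simple roots take the values $0$ and
$\pm1$ on $[x,y]$. By Lemma~\ref{generation}, $\fg$ annihilates $w$. As $\lambda\neq0$,
this contradicts \ref{curtis}.
\end{proof}

\begin{lemma}\label{B2G2}
If $r\geq p$ and $V\downarrow A$ is completely reducible, then $G=B_2$ and
$\lambda=2\omega_1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{radii} and \ref{strings}(ii), every non-zero $T_A$-weight vector killed by
$e$ has weight congruent to $-1$ or $-2$ modulo $p$. This applies to $r$, and so it cannot
apply to $r-2$. By Lemma~\ref{top}(i), $\lambda=a\omega_i$ for some $a$ and $i$. If $a=1$,
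then $r\geq p$ forces $G=G_2$ and $r=10$, which is congruent to neither $-1$ nor $-2$
modulo $7$. So $a\geq2$, and by Lemma~\ref{top}(ii) both $r$ and $r-4$ are congruent to
$-1$ or $-2$. Hence $p=5$ and $r\equiv3\pmod5$. Now $r$ is $4a$ or $3a$, according as
$i=1$ or $i=2$, with $2\leq a\leq4$. The only solution is $i=1$, $a=2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smallprop}]
The first assertion is given by Lemmas~\ref{A2} and \ref{B2G2}. Now let $\lambda$ be
exceptional, so that $r=2p-2$. For $G=A_2$, let $M$ be the module of $3\times3$ matrices of
trace zero modulo scalars. For $G=B_2$, let $M$ be the module of symmetric $5\times5$
matrices of trace zero modulo scalars, on which $G$ acts by conjugation through
$\mathrm{SO}_5$. In both cases $M$ has highest weight $\lambda$, so $V$ is a composition
factor of $M$. The natural modules have $T_A$-weights $\pm2,0$ and $\pm4,\pm2,0$. Hence the
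$T_A$-weights of $M$ are
\[
\pm4,\ \pm2,\ \pm2,\ 0\qquad\text{and}\qquad
\pm8,\ \pm6,\ \pm4,\ \pm4,\ \pm2,\ \pm2,\ 0
\]
respectively. These are the weights of $(2p-2)=(p-2)\otimes(1)^{(p)}$ together with those
of $(p-1)$. So $M\downarrow A$ is MF, and therefore so is $V\downarrow A$. Both factors
occur in $V$: the first because $r=2p-2$, and the second because the weight $p-1$ has
multiplicity at least $2$ in $V$, by the proof of Lemma~\ref{top}.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{cr} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{cr}]
For $p>r$, both theorems are Lemma~\ref{low}. Assume that $r\geq p$. If $V\downarrow A$ is
MF, then it is completely reducible, by Lemma~\ref{selfdual}. If it is completely
reducible, then $\lambda$ is exceptional, by Propositions~\ref{generalprop} and
\ref{smallprop}. If $\lambda$ is exceptional, then $V\downarrow A$ is MF, by
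Proposition~\ref{smallprop}. So the three conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The argument follows \cite[\S5]{RT}. Put $M_i=L(\lambda_i)\downarrow A$. By
\ref{steinberg}, $L(\lambda)\downarrow A$ has the same character, and hence the same
composition factors, as $\bigotimes_iM_i^{(p^i)}$.

Suppose that this module is MF. Then so are all the $M_i$ and all the
$M_i\otimes M_{i+1}^{(p)}$. Let $\lambda_i$ be exceptional. By Theorem~\ref{main}, the
weight $\lambda_{i+1}$ is $0$, $\omega_1$, $\omega_2$ or exceptional. Apart from the values
allowed in the statement, $M_{i+1}$ has a composition factor $(p-1)$ in each case. Then
$M_i\otimes M_{i+1}^{(p)}$ has the subquotient
$(p-2)\otimes\bigl((1)\otimes(p-1)\bigr)^{(p)}$. This is not MF, since $(p-2)$ occurs twice
in $(1)\otimes(p-1)$. So the stated conditions are necessary.

Conversely, assume that they hold. Divide the indices into blocks: a pair $\{i,i+1\}$ for
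each exceptional $\lambda_i$, and singletons for the rest. For a singleton, $M_i$ is MF with
weights less than $p$, by Theorem~\ref{main}. For a pair, $M_i\otimes M_{i+1}^{(p)}$ is MF
with weights less than $p^2$. Indeed, its composition factors are $(2p-2)$ and $(p-1)$ if
$\lambda_{i+1}=0$, and $(23)$, $(19)$ and $(13)$ if $G=B_2$ and $\lambda_{i+1}=\omega_2$.
So in $\bigotimes_iM_i^{(p^i)}$, the highest weights coming from different blocks occupy
disjoint sets of $p$-adic digits. By \ref{steinberg}, the tensor products formed by choosing
one composition factor from each block are irreducible and pairwise non-isomorphic.
\end{proof}

\end{document}
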